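\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Orthogonal lifting beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal lifting, relative bicommutant, completely positive map, type $\II$ factor, ultraproduct}
\subjclass[2020]{Primary 46L10; Secondary 46L54, 46M07}

\begin{abstract}
We characterize the pairs of von Neumann subalgebras of an ultraproduct of type $\II$ factors that admit orthogonal finite-dimensional lifts. The criterion is in terms of completely positive maps and assumes neither amenability nor separability. If both algebras are separable and one is amenable, it reduces to orthogonality of the relative bicommutants; examples show that this reduction needs both hypotheses. We also prove lifting theorems in which one algebra is an arbitrary ultraproduct of subalgebras, and we lift countable families of separable amenable algebras to isomorphic copies with the same finite order of independence.
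\end{abstract}
\maketitle

\section{Introduction}

Since the work of McDuff \cite{McD70} and Connes \cite{Co76}, ultraproducts have served to turn approximate relations in type $\II$ factors into exact ones. A lifting problem goes the other way: it asks for representatives that satisfy a given relation in every coordinate. This paper concerns the lifting problem for orthogonality, which appears for pairs of unitary operators as \cite[Problem~30]{KE25}.

Fix a free ultrafilter $\omega$ on $\mathbb N$ and type $\II$ factors $M_n$, and put $\bM=\prod_\omega M_n$. Subalgebras are unital von Neumann subalgebras, embeddings are unital and trace-preserving, and $\mathring A=A\cap\ker\tau$. A family of subalgebras $(A_i)$ is \emph{free up to length $\ell$} if
\[
\tau(x_1\cdots x_p)=0\qquad(1\leqslant p\leqslant\ell,\quad x_j\in\mathring A_{i_j},\quad i_j\ne i_{j+1}).
\]
Two subalgebras are \emph{$k$-independent} if they are free up to length $2k$, and \emph{orthogonal}, written $A\perp B$, if they are $1$-independent. A \emph{lift} of $A\subseteq\bM$ is a sequence of subalgebras $A_n\subseteq M_n$ with $A\subseteq\prod_\omega A_n$. It is \emph{finite-dimensional} if every $A_n$ is. Two lifts are \emph{orthogonal} if $A_n\perp B_n$ for all $n$.

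Orthogonal lifts were constructed by Chifan, Ioana, and Kunnawalkam Elayavalli \cite[Lemma~3.1]{CIKE23} for orthogonal copies of $\CC^2$ and $\CC^3$, and by Houdayer and Ioana \cite[Theorem~5.1]{HI24} for separable abelian $2$-independent algebras. Patchell and Shiner \cite[Theorem~C]{PS26} extended the latter result to higher orders. Ma, Wu, and Ye \cite[Theorem~1.1]{MWY26} proved that orthogonal separable amenable subalgebras always have orthogonal finite-dimensional lifts, and Davis \cite[Theorem~4.8]{Da26} proved the corresponding statement for $k$-independence. In the negative direction, \cite[Theorem~1.2]{MWY26} uses completely positive maps, through \cite{AKE21}, to place any nonamenable separable Connes-embeddable algebra in a position where orthogonality does not lift.

These results do not decide whether a given pair lifts once one of its members is nonamenable. Our main theorem does so for finite-dimensional lifts. A \emph{Markov map} is a unital trace-preserving completely positive map, and $A^{cc}=(A'\cap\bM)'\cap\bM$ is the relative bicommutant of $A$.

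\begin{theorem}\label{thm:main}
Let $A,B\subseteq\bM$ be subalgebras, each of which has a finite-dimensional lift. The following are equivalent.
\begin{enumerate}
\item $A$ and $B$ admit orthogonal finite-dimensional lifts.
\item There are Markov maps $\Phi_n,\Psi_n\colon M_n\to M_n$ and numbers $0\leqslant\eps_n\to_\omega0$ such that $(\Phi_n)_\omega$ fixes $A$ pointwise, $(\Psi_n)_\omega$ fixes $B$ pointwise, and $(1+\eps_n)\tau(\cdot)1-\Phi_n\Psi_n$ is completely positive for every $n$.
\item For all finite-dimensional lifts $(A_n)$ of $A$ and $(B_n)$ of $B$, there are unitaries $u_n,v_n\in M_n$ with $(u_n)_\omega\in A'$, $(v_n)_\omega\in B'$, and $u_nA_nu_n^*\perp v_nB_nv_n^*$ for every $n$.
\end{enumerate}
If $A$ and $B$ are separable and at least one of them is amenable, these conditions are also equivalent to
\begin{enumerate}
\item[(4)] $A^{cc}\perp B^{cc}$.
\end{enumerate}
\end{theorem}

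The standing hypothesis is clearly necessary for (1). A separable amenable algebra has a finite-dimensional lift and equals its relative bicommutant \cite[Theorem~2.1]{Po14}. Hence the implication (4)$\Rightarrow$(3) contains \cite[Theorem~1.1]{MWY26}, including its assertion about abelian lifts. Corollary~\ref{cor:class} identifies exactly which separable algebras can replace one of the two amenable algebras in that theorem. If the $M_n$ are hyperfinite, then so are their subalgebras, and any lift of a separable algebra can be shrunk to a finite-dimensional one. In that case Theorem~\ref{thm:main} applies to all separable pairs and to lifts of any kind.

The next theorem allows one algebra to have no finite-dimensional lift. Recall Popa's condition $M\not\prec Q$ for an inclusion $Q\subseteq M$: there is a net of unitaries $u_i\in M$ with $\|E_Q(xu_iy)\|_2\to0$ for all $x,y\in M$.

\begin{theorem}\label{thm:side}
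Let $Q_n\subseteq M_n$ be arbitrary subalgebras, put $\bQ=\prod_\omega Q_n$, and let $A\subseteq\bM$ be separable and amenable with $A\perp\bQ$.
\begin{enumerate}
\item If $M_n\not\prec Q_n$ for all $n$, there are embeddings $\pi_n\colon A\to M_n$ such that $a=(\pi_n(a))_\omega$ for $a\in A$ and $\pi_n(A)\perp Q_n$ for all $n$.
\item If $A$ is diffuse, or more generally if $\bM\not\prec\bQ$, there are a finite-dimensional lift $(A_n)$ of $A$ and subalgebras $B_n\subseteq M_n$ such that $\prod_\omega B_n=\bQ$ and $A_n\perp B_n$ for all $n$.
\end{enumerate}
\end{theorem}

Thus a diffuse separable amenable algebra $A$ and an \emph{arbitrary} subalgebra $B$ admit orthogonal lifts if and only if $A\perp\prod_\omega Q_n$ for some lift $(Q_n)$ of $B$. For diffuse $A$ the hypothesis in (1) is necessary. We do not know whether the hypothesis in (2) can be dropped. The closest earlier results are Popa's asymptotic orthogonalization theorem \cite{Po17}, its version for completely positive maps by Jeong \cite{Je26}, and the exact result of Bisch and C\'aceres \cite{BC26} on expectations of single projections.

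When all the algebras are amenable, we strengthen Davis's theorem in two ways. We allow countably many algebras, and we lift each of them as a whole.

\begin{theorem}\label{thm:order}
Let $\ell\in\mathbb N$, and let $(A_i)_{i\in\mathbb N}$ be separable amenable subalgebras of $\bM$ that are free up to length $\ell$. There are embeddings $\pi_{i,n}\colon A_i\to M_n$ such that $a=(\pi_{i,n}(a))_\omega$ for $a\in A_i$ and, for every $n$, the family $(\pi_{i,n}(A_i))_i$ is free up to length $\ell$.
\end{theorem}

For instance, $k$-independent Haar unitaries have $k$-independent representatives that are again Haar unitaries. Our last theorem shows that the hypotheses attached to condition (4) cannot be removed. It also shows that separability is essential in \cite[Theorem~1.1]{MWY26}.

\begin{theorem}\label{thm:counter}
There are subalgebras $A,B\subseteq\bM$, each with a finite-dimensional lift, such that $A^{cc}\perp B^{cc}$ but $A$ and $B$ admit no orthogonal lifts of any kind. One can choose both algebras abelian, and one can choose both separable.
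\end{theorem}

Section~\ref{sec:pre} collects background material. In Section~\ref{sec:orth} we use operator-valued semicircular elements to replace Markov maps by unitary conjugations, and deduce Theorems~\ref{thm:main} and~\ref{thm:side}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}

We write $(M)_1$ for the unit ball of $M$, and $\tau$ for every trace and for the map $x\mapsto\tau(x)1$. A Markov map $\Phi$ contracts the $2$-norm, and its adjoint $\Phi^*$ with respect to the traces is again Markov. For linear maps, $S\leqslant T$ means that $T-S$ is completely positive. If $S$ is defined on $F$, we put $\|S\|_{\infty,2}=\sup_{x\in(F)_1}\|Sx\|_2$. We use three standard facts.
\begin{itemize}
\item[(P1)] A finite-dimensional tracial algebra $F$ embeds in every type $\II$ factor, uniquely up to unitary conjugacy. Hence every embedding of $F$ in such a factor extends to any finite-dimensional $F'\supseteq F$, and every embedding $F\to\bM$ has the form $(\theta_n)_\omega$ with embeddings $\theta_n\colon F\to M_n$.
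\item[(P2)] For subalgebras $P_n\subseteq M_n$ we have $E_{\prod_\omega P_n}=(E_{P_n})_\omega$ and $(\prod_\omega P_n)'\cap\bM=\prod_\omega(P_n'\cap M_n)$. If the $P_n$ are finite-dimensional, it follows that $(\prod_\omega P_n)^{cc}=\prod_\omega P_n$.
\item[(P3)] A separable amenable tracial algebra is generated by an increasing sequence of finite-dimensional subalgebras \cite{Co76}.
\end{itemize}

The next two lemmas record the usual diagonal and fixed-point arguments.

\begin{lemma}\label{lem:diag}
Let $X_n$ be nonempty sets and let $f_{j,n}\colon X_n\to[0,\infty)$. Suppose that for every $k$ there are $\xi_n^k\in X_n$ with $\lim_\omega f_{j,n}(\xi^k_n)<1/k$ for $j\leqslant k$. Then there are $\xi_n\in X_n$ with $\lim_\omega f_{j,n}(\xi_n)=0$ for all $j$.
\end{lemma}

\begin{proof}
Take $\xi_n=\xi_n^k$ for the largest $k\leqslant n$ such that $f_{j,n}(\xi_n^k)<1/k$ for all $j\leqslant k$, and take any $\xi_n$ if there is no such $k$.
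\end{proof}

\begin{lemma}\label{lem:ift}
Let $\Lambda$ be a $C^2$ map between real Banach spaces and let $K\geqslant1$. Suppose that $D\Lambda(0)$ is invertible, $\|D\Lambda(0)^{-1}\|\leqslant K$, and $\|D^2\Lambda\|\leqslant K$ on the unit ball. If $\|\Lambda(0)\|\leqslant1/(4K^3)$, then $\Lambda$ has a zero of norm at most $2K\|\Lambda(0)\|$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto\xi-D\Lambda(0)^{-1}\Lambda(\xi)$ is a $\frac12$-Lipschitz self-map of the closed ball of that radius.
\end{proof}

We need two special cases of Popa's independence theorem \cite[Theorem~0.1]{Po14}.

\begin{theorem}[Popa]\label{thm:popa}
Let $N\subseteq\bM$ be a separable subalgebra.
\begin{enumerate}
\item[(a)] If $P_n\subseteq M_n$ satisfy $P_n'\cap M_n=\CC$, then $\prod_\omega P_n$ contains a diffuse subalgebra that is free from $N$.
\item[(b)] If $F\subseteq N$ is finite-dimensional, there is a unitary $u\in F'\cap\bM$ such that
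\[
\tau(y_0\,uz_1u^*\,y_1\cdots uz_pu^*\,y_p)=0
\]
whenever $p\geqslant1$ and $y_j,z_j\in N\ominus F$. Here $y_0$ and $y_p$ may also equal $1$.
\end{enumerate}
\end{theorem}

Let $M$ be a type $\II$ factor. The condition $M\not\prec Q$ holds when $Q$ is finite-dimensional. In general it is equivalent to the absence of nonzero $M$-central vectors in $L^2(\langle M,e_Q\rangle)$; see \cite[Theorem~2.1]{Po06} and \cite[Theorem~F.12]{BO08}.

It therefore holds whenever a diffuse subalgebra is orthogonal to $Q$. Indeed, if $w$ is a Haar unitary in that subalgebra, the projections $w^ke_Qw^{-k}$ are mutually orthogonal. A central vector $\zeta$ satisfies $\|\zeta w^ke_Qw^{-k}\|_2=\|\zeta e_Q\|_2$ for all $k$. So $\zeta e_Q=0$, hence $\zeta Me_Q=0$ and $\zeta=0$.

The following lemma is a variant of the main result of \cite{Po17}.

\begin{lemma}\label{lem:square}
Let $M$ be a type $\II$ factor, let $M\not\prec Q$, and let $N\subseteq M$ be separable. There is a copy $L\subseteq M^\omega$ of $L(\mathbb F_\infty)$, free from $N$, such that
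\[
E_{Q^\omega}(y)=E_Q(E_N(y))\qquad(y\in N\vee L).
\]
\end{lemma}

\begin{proof}
Let $\widetilde M=M*_Q(Q\otimes\CC^2)$, and let $z\in\CC^2$ be a symmetry of trace zero. Then $E_M(z)=0$ and $E_M(zyz)=E_Q(y)$ for $y\in M$.

We have $M'\cap\widetilde M=\CC$, as in \cite[Theorem~1.1]{IPP08}. To see this, let $(u_i)$ be a net witnessing $M\not\prec Q$. If $\xi=x_0zx_1\cdots zx_k$ and $\zeta=y_0zy_1\cdots zy_l$ are reduced words with $k,l\geqslant1$, freeness over $Q$ gives
\[
|\tau(\zeta^*u_i\xi u_i^*)|\leqslant C_{\xi,\zeta}\|E_Q(y_0^*u_ix_0)\|_2\to0 .
\]
Such words span a dense subspace of $L^2(\widetilde M)\ominus L^2(M)$, so $M'\cap\widetilde M\subseteq M$.

Applying Theorem~\ref{thm:popa}(a) repeatedly to $M\subseteq\widetilde M$, we obtain $L\subseteq M^\omega$ free from $W^*(N,z)$. Let $y=x_0l_1x_1\cdots l_kx_k$ with $k\geqslant1$, $l_j\in\mathring L$, $x_0,x_k\in N$, and the other $x_j$ in $\mathring N$. The elements $x_0^*zx_0$ and $x_kzx_k^*$ have trace zero, so
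\[
\|E_{Q^\omega}(y)\|_2^2=\tau(y^*zyz)
=\tau\bigl(l_k^*\cdots l_1^*(x_0^*zx_0)l_1\cdots l_k(x_kzx_k^*)\bigr)=0 .
\]
These $y$ span a dense subspace of $L^2(N\vee L)\ominus L^2(N)$.
\end{proof}

\section{Orthogonal lifting for general subalgebras}\label{sec:orth}

We begin with the key lemma. It replaces a Markov map by a unitary conjugation, with estimates that do not depend on any dimension. If $F\subseteq M$ is finite-dimensional, $\alpha\colon F\to M$ is Markov, and $\eta=\alpha\alpha^*$, then for $x\in(M)_1$,
\begin{equation}\label{eq:energy}
\langle x-\eta x,x\rangle=\|x\|_2^2-\|\alpha^*x\|_2^2\leqslant
\begin{cases}2\|x-\alpha^*x\|_2,&\\ 2\|x-\alpha x\|_2&\text{if }x\in F.\end{cases}
\end{equation}
The second bound follows from $\|\alpha^*x\|_2^2\geqslant2\operatorname{Re}\langle x,\alpha x\rangle-\|x\|_2^2$.

\begin{lemma}\label{lem:key}
Let $M$ be a type $\II$ factor with $M\not\prec Q$, and let $F,\alpha,\eta$ be as above. There is a Markov map $\Gamma$ on $M$, commuting with $\eta$, with the following property. For every bounded subset $S$ of a finite-dimensional subspace of $M$ and every $\delta>0$, there is a unitary $u\in M$ such that, for all $x\in S$,
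\[
\|E_Q(uxu^*)-E_Q(\Gamma\eta x)\|_2<\delta,\qquad
\|uxu^*-x\|_2^2<8\langle x-\eta x,x\rangle+\delta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of finite sums of maps
\[
x\mapsto\sum_{i,j}a_i\,\tau(b_i^*xb_j)\,a_j^*,
\]
where $(a_i)$ and $(b_i)$ are finite families in $M$. Passing to the adjoint interchanges the two families, so $\mathcal C$ is closed under adjoints. It is also closed under composition on the left with a completely positive map $\Theta$, because the positive matrix $[\Theta(a_ia_j^*)]$ can be written as $\sum_k[a_{ik}a_{jk}^*]$.

Let $(b_i)$ be an orthonormal basis of $F$ containing $1$, and put $h=\sum_jb_jb_j^*\geqslant1$. Then $\sum_{i,j}b_i\tau(b_i^*xb_j)b_j^*=E_F(x)h$. The left side preserves adjoints, so $h$ is central in $F$. Taking $a_i=h^{-1/2}b_i$, we see that $E_F\in\mathcal C$. Hence $\eta=(\alpha E_F)(\alpha E_F)^*\in\mathcal C$, say
\[
\eta(x)=\sum_{k=1}^m\sum_{i,j}a_{ik}\,\tau(b_{ik}^*xb_{jk})\,a_{jk}^* .
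\]
Let $N$ be generated by $S$ and all $a_{ik},b_{ik}$, and take $L$ from Lemma~\ref{lem:square}. Choose $*$-free standard circular elements $c_1,\dots,c_m\in L$, and set
\[
c=\sum_{i,k}a_{ik}c_kb_{ik}^*,\qquad s=(c+c^*)/\sqrt2 .
\]

We compute in the Fock model \cite{Sh99}. There $E_N$ is the expectation given by the vacuum vector $\Omega$, and $c_k=T_k+T_{m+k}^*$ for creation operators satisfying $T_k^*xT_l=\delta_{kl}\tau(x)$ for $x\in N$. Thus $s=T+T^*$ for the creation operator
\[
T=\frac1{\sqrt2}\sum_{i,k}\bigl(a_{ik}T_kb_{ik}^*+b_{ik}T_{m+k}a_{ik}^*\bigr),
\]
and $T^*xT=\frac12(\eta^*(x)+\eta(x))=\eta(x)$. Define polynomials by $U_0=1$, $U_1=t$, and $U_{k+1}=tU_k-U_{k-1}$. Since $T^*T=1$, we have $U_k(s)\Omega=T^k\Omega$. Therefore
\begin{equation}\label{eq:cheb}
E_N\bigl(U_k(s)\,x\,U_l(s)\bigr)=\delta_{kl}\,\eta^k(x)\qquad(x\in N).
\end{equation}
In particular, $s$ has the standard semicircle law $\sigma$ on $[-2,2]$.

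The function $f(t)=\exp(2\pi\ii\,\sigma([-2,t]))$ is unimodular and $2$-Lipschitz, and $\int f\,d\sigma=0$. So $f=\sum_{k\geqslant1}\gamma_kU_k$ in $L^2(\sigma)$, with $\sum_k|\gamma_k|^2=1$. Put
\[
w=f(s),\qquad \Gamma=\sum_{k\geqslant1}|\gamma_k|^2\eta^{k-1}.
\]
By \eqref{eq:cheb}, $E_N(wxw^*)=\Gamma\eta x$ for $x\in N$. Hence $E_{Q^\omega}(wxw^*)=E_Q(\Gamma\eta x)$. The spectral theorem for the commuting operators of left and right multiplication by $s$ gives
\[
\|[w,x]\|_2^2\leqslant4\|[s,x]\|_2^2=8\langle x-\eta x,x\rangle .
\]
Represent $w$ by a sequence of unitaries of $M$, and let $u$ be a suitable term of this sequence.
\end{proof}

Small errors in the orthogonality of a Markov map are easy to correct, because the problem is linear.

\begin{lemma}\label{lem:linear}
Let $F$ be a finite-dimensional tracial algebra and let $\eps>0$. There is $\delta>0$ with the following property. If $Q\subseteq M$ is any tracial inclusion and $\beta\colon F\to M$ is a Markov map with $\|E_Q\beta-\tau\|_{\infty,2}<\delta$, then there is a Markov map $\alpha\colon F\to M$ with $E_Q\alpha=\tau$ and $\|\alpha-\beta\|_{\infty,2}<\eps$.
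\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be a self-adjoint orthonormal basis of $\mathring F$. Put $C=\max_j\|x_j\|$ and $d_j=E_Q\beta(x_j)$. Let $e\in Q$ be the join of the spectral projections $1_{(\sqrt\delta,\infty)}(|d_j|)$, and let $f=1-e$. Then $\tau(e)\leqslant mC^2\delta$ and $\|fd_jf\|\leqslant\sqrt\delta$. Define
\[
R(x)=f\bigl(E_Q\beta(x)-\tau(x)\bigr)f=\sum_j\tau(x_jx)fd_jf .
\]
Since $\pm\tau(x_j\,\cdot)\leqslant C\tau$ and $\pm fd_jf\leqslant\sqrt\delta f$, we have $R\leqslant t\,\tau(\cdot)f$ with $t=mC\sqrt\delta$. So
\[
\alpha(x)=\tau(x)e+\frac1{1+t}\bigl(f\beta(x)f+t\tau(x)f-R(x)\bigr)
\]
is completely positive. It is unital and satisfies $E_Q\alpha=\tau$, so it is Markov. Finally, $\|\alpha-\beta\|_{\infty,2}=O(\sqrt\delta)$, with a constant depending only on $F$.
\end{proof}

Alternating the two lemmas gives exact orthogonality.

\begin{proposition}\label{prop:exact}
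Let $M$ be a type $\II$ factor with $M\not\prec Q$. Let $F\subseteq M$ be finite-dimensional, and let $\alpha\colon F\to M$ be a Markov map with $E_Q\alpha=\tau$. For every $\eps>0$ there is a unitary $u\in M$ such that $uFu^*\perp Q$ and
\begin{equation}\label{eq:move}
\|uxu^*-x\|_2\leqslant4\|\alpha(x)-x\|_2^{1/2}+\eps\qquad(x\in(F)_1).
\end{equation}
\end{proposition}

\begin{proof}
Call $\|E_Q\pi-\tau\|_{\infty,2}$ the \emph{defect} of an embedding $\pi\colon F\to M$. In Lemma~\ref{lem:key} we have $E_Q\Gamma\eta=E_Q\alpha\alpha^*\Gamma=\tau$. That lemma and \eqref{eq:energy} therefore prove an approximate form of the proposition, in which \eqref{eq:move} holds and $\Ad u|_F$ has arbitrarily small defect.

Choose $\eps_k>0$ with $5\sum_k\eps_k<\eps/2$. Choose $\delta_k\to0$ such that Lemma~\ref{lem:linear} holds for $F$ with the constants $\eps_k^2$ and $\delta_k$. Let $\pi_1$ be given by the approximate form, with $\eps/2$ in \eqref{eq:move} and defect less than $\delta_1$.

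Suppose that $\pi_k$ has defect less than $\delta_k$. Lemma~\ref{lem:linear} gives a Markov map $\alpha_k$ with $E_Q\alpha_k=\tau$ and $\|\alpha_k-\pi_k\|_{\infty,2}<\eps_k^2$. The approximate form, applied to $\pi_k(F)$ and $\alpha_k\pi_k^{-1}$, gives an embedding $\pi_{k+1}$ with defect less than $\delta_{k+1}$ and $\|\pi_{k+1}-\pi_k\|_{\infty,2}\leqslant5\eps_k$.

The $\pi_k$ converge to an embedding of defect zero. By (P1), this embedding has the form $\Ad u|_F$, and \eqref{eq:move} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:side}(1)]
Let $\CC=F_0\subseteq F_1\subseteq\cdots$ be finite-dimensional subalgebras generating $A$. Fix $n$ and an embedding $\pi\colon F_k\to M_n$ with range orthogonal to $Q_n$. We claim that $\pi$ is a $\|\cdot\|_{\infty,2}$-limit of restrictions of embeddings $A\to M_n$ with range orthogonal to $Q_n$.

Extend $\pi$ to an embedding $\pi'$ of $F_{k+1}$. Apply Proposition~\ref{prop:exact} to $\pi'(F_{k+1})$ and $\alpha=\pi E_{F_k}(\pi')^{-1}$. Since $\alpha$ fixes $\pi(F_k)$, we obtain an embedding of $F_{k+1}$ that has range orthogonal to $Q_n$ and is arbitrarily close to $\pi$ on $(F_k)_1$. Repeat this step with summable errors. The limit is a trace-preserving $^*$-homomorphism on $\bigcup_jF_j$, and it extends to the required embedding of $A$. This proves the claim. In particular, the set $X_n$ of embeddings $A\to M_n$ with range orthogonal to $Q_n$ is nonempty.

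Now fix $k$, and lift the inclusion of $F_k$ to embeddings $\theta_n\colon F_k\to M_n$. Since $F_k\perp\bQ$, we have $\|E_{Q_n}\theta_n-\tau\|_{\infty,2}\to_\omega0$. Lemma~\ref{lem:linear}, Proposition~\ref{prop:exact}, and the claim give $\pi_n\in X_n$ with $\|\pi_n|_{F_k}-\theta_n\|_{\infty,2}\to_\omega0$. By Lemma~\ref{lem:diag}, one sequence $(\pi_n)$ satisfies $a=(\pi_n(a))_\omega$ for all $a\in\bigcup_kF_k$. By density, this holds for all $a\in A$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (1). If $(A_n)$ and $(B_n)$ are orthogonal lifts, then (2) holds with $\Phi_n=E_{A_n}$, $\Psi_n=E_{B_n}$, and $\eps_n=0$. If these lifts are finite-dimensional, (P2) gives $A^{cc}\subseteq\prod_\omega A_n$ and $B^{cc}\subseteq\prod_\omega B_n$, so (4) holds.

(2)$\Rightarrow$(3). Let $(A_n)$ and $(B_n)$ be finite-dimensional lifts, and fix $n$. We use Lemma~\ref{lem:key} in $M_n$ with $Q=F=A_n$ and $\alpha=\Phi_n^*|_{A_n}$, so that $\alpha^*=E_{A_n}\Phi_n$. The Markov map
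\[
\Theta=E_{A_n}\Gamma\eta\Psi_n|_{B_n}=(E_{A_n}\Gamma\alpha E_{A_n})\,\Phi_n\Psi_n|_{B_n}
\]
satisfies $\Theta\leqslant(1+\eps_n)\tau$. Let $0<\delta<1/n$ be so small that Lemma~\ref{lem:linear} holds for $B_n$ with the constants $1/n$ and $\delta$. By Lemma~\ref{lem:key} and \eqref{eq:energy}, there is a unitary $u\in M_n$ such that
\begin{align}
\|E_{A_n}(u\Psi_n(b)u^*)-\Theta(b)\|_2&<\delta &&(b\in(B_n)_1),\label{eq:one}\\
\|uau^*-a\|_2^2&<16\|a-\Phi_n(a)\|_2+1/n &&(a\in(A_n)_1).\label{eq:two}
\end{align}
Put $u_n=u^*$ and $C_n=u^*A_nu$. Define a Markov map $\beta\colon B_n\to M_n$ by
\[
\beta(b)=\frac1{1+\eps_n}\Bigl(\Psi_n(b)+u^*\bigl((1+\eps_n)\tau(b)-\Theta(b)\bigr)u\Bigr).
\]
Then $\|\beta-\Psi_n|_{B_n}\|_{\infty,2}\leqslant2\eps_n$, and \eqref{eq:one} gives $\|E_{C_n}\beta-\tau\|_{\infty,2}<\delta$. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:exact}, there is a unitary $v_n\in M_n$ such that $v_nB_nv_n^*\perp C_n$ and
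\begin{equation}\label{eq:three}
\|v_nbv_n^*-b\|_2\leqslant4\bigl(\|\Psi_n(b)-b\|_2+2\eps_n+1/n\bigr)^{1/2}+1/n\qquad(b\in(B_n)_1).
\end{equation}
Every element of $(A)_1$ has representatives in $(A_n)_1$, and likewise for $B$. Hence \eqref{eq:two} and \eqref{eq:three} show that $(u_n)_\omega\in A'$ and $(v_n)_\omega\in B'$.

(4)$\Rightarrow$(1). Assume that $A$ and $B$ are separable and that $A$ is amenable. Let $(D_n)$ be a finite-dimensional lift of $B$. Choose $2$-norm dense sequences $x_j=(x_{j,n})_\omega$ in $(\mathring A)_1$ and $b_j=(b_{j,n})_\omega$ in $(B)_1$, with contractive representatives.

Fix $k$. The closed convex hull of the orbit of $(x_1,\dots,x_k)$ under the unitary group of $B'\cap\bM$ contains $(E_{B^{cc}}(x_j))_{j\leqslant k}=0$. So some convex combination $\Xi$ of conjugations by unitaries of $B'\cap\bM$ satisfies $\|\Xi x_j\|_2<1/k$ for $j\leqslant k$. Lifting these unitaries, write $\Xi=(\Xi_n)_\omega$ with Markov maps $\Xi_n$.

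Apply Lemma~\ref{lem:key} with $Q=F=D_n$ and $\alpha=\Xi_n^*|_{D_n}$. Since $\|\Gamma\eta x\|_2\leqslant\|\alpha^*x\|_2\leqslant\|\Xi_nx\|_2$, we get unitaries $u_n$ such that, for $j\leqslant k$,
\begin{align*}
\|E_{D_n}(u_nx_{j,n}u_n^*)\|_2&\leqslant\|\Xi_nx_{j,n}\|_2+1/n,\\
\|[u_n,b_{j,n}]\|_2^2&\leqslant16\|b_{j,n}-E_{D_n}\Xi_nb_{j,n}\|_2+1/n\to_\omega0 .
\end{align*}
By Lemma~\ref{lem:diag}, we can choose the $u_n$ so that both left sides tend to zero along $\omega$ for every $j$. Then $Q_n=u_n^*D_nu_n$ is a finite-dimensional lift of $B$, and $A\perp\prod_\omega Q_n$. Take $\pi_n$ from Theorem~\ref{thm:side}(1), and let $F_1\subseteq F_2\subseteq\cdots$ be finite-dimensional subalgebras generating $A$. Then $(\pi_n(F_n))$ and $(Q_n)$ are orthogonal finite-dimensional lifts of $A$ and $B$.
\end{proof}

\begin{corollary}\label{cor:class}
For a separable subalgebra $B\subseteq\bM$, the following are equivalent.
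\begin{enumerate}
\item For every separable amenable $A\subseteq\bM$ with $A\perp B$, the algebras $A$ and $B$ admit orthogonal finite-dimensional lifts.
\item $B$ has a finite-dimensional lift and $B^{cc}=B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives (2)$\Rightarrow$(1). Assume (1). The case $A=\CC$ shows that $B$ has a finite-dimensional lift. Let $x\in B^{cc}\ominus B$ be a self-adjoint contraction. Symmetries are weakly dense in the self-adjoint unit ball of a type $\II$ factor. So Lemma~\ref{lem:diag} gives a symmetry $v\in\bM$ with $E_{W^*(B,x)}(v)=x$. Then $\tau(v)=0$ and $W^*(v)\perp B$. By (1) and (P2), $W^*(v)\perp B^{cc}$. Hence $\|x\|_2^2=\tau(vx)=0$.
\end{proof}

In Theorem~\ref{thm:side}(2) the $Q_n$ may have finite index, so Proposition~\ref{prop:exact} is not available in the coordinates. Instead we give up a small corner of $Q_n$ and use it to absorb the error. The preliminary conjugation by a free unitary is taken from \cite[Lemma~3.3]{MWY26}; see also \cite{Da26}.

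\begin{proof}[Proof of Theorem~\ref{thm:side}(2)]
If $A$ is diffuse, then $\bM\not\prec\bQ$ by Section~\ref{sec:pre}. If $\bQ$ is finite-dimensional, then $\bQ=\prod_\omega B_n$ with finite-dimensional $B_n$ by (P1), and part (1) applies. So assume that $\bQ$ is infinite-dimensional.

Fix a finite-dimensional subalgebra $F\ne\CC$ of $A$ and $0<t<1$. We shall find a unitary $w\in\bM$ with $\|w-1\|\leqslant t$, a finite-dimensional lift $(A_n)$ of $wFw^*$, and projections $f_n\in Q_n$ such that
\[
\lim_\omega\tau(1-f_n)\leqslant t,\qquad A_n\perp f_nQ_nf_n+\CC1 .
\]
Lemma~\ref{lem:diag} then yields a finite-dimensional lift of $A$ with the same orthogonality and with $\tau(1-f_n)\to_\omega0$. The theorem follows with $B_n=f_nQ_nf_n+\CC1$.

Choose a projection $p=(p_n)_\omega\in\bQ$ with $0<\tau(p)\leqslant t$, where the $p_n\in Q_n$ are projections. Let $x_1,\dots,x_m$ be a self-adjoint orthonormal basis of $\mathring F$. Apply Lemma~\ref{lem:square} to $\bQ\subseteq\bM$ and $N=W^*(F,p)$, and pick a trace-zero symmetry $v\in L$. Put $w=\exp(\ii tv)$ and
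\[
y_j=wx_jw^*=\cos^2t\;x_j+\ii\sin t\cos t\,[v,x_j]+\sin^2t\;vx_jv .
\]
The three terms lie in mutually orthogonal $N$-bimodules, and $E_N(vx_jvpvx_lv)=\tau(p)\delta_{jl}$. Hence $E_N(y_j)=\cos^2t\;x_j$, and the matrix $[E_N(y_jpy_l)]_{j,l}$ is at least $c=\tau(p)\sin^4t>0$. By Lemma~\ref{lem:square},
\begin{equation}\label{eq:gram}
E_{\bQ^\omega}(y_j)=0,\qquad E_{\bQ^\omega}(y_jpy_l)=G_{jl},
\end{equation}
where $G\in\mathbb M_m(\bQ)$ and $G\geqslant c$. Represent $v$ by a sequence of symmetries of $\bM$. Its terms satisfy \eqref{eq:gram} approximately, with $E_\bQ$ in place of $E_{\bQ^\omega}$. By Lemma~\ref{lem:diag}, some symmetry of $\bM$ satisfies these equations exactly. From now on $v$, $w$, and $y_j$ refer to that symmetry.

Lift $\Ad w|_F$ to embeddings $\theta_n\colon F\to M_n$, and put $y_{j,n}=\theta_n(x_j)$. The elements $E_{Q_n}(y_{j,n})$, and the entries of the negative part of $[E_{Q_n}(y_{j,n}p_ny_{l,n})]-c$, tend to zero in $2$-norm along $\omega$. Cutting off spectral projections as in Lemma~\ref{lem:linear}, we find projections $f_n\leqslant1-p_n$ in $Q_n$ such that $\tau(1-f_n)\to_\omega\tau(p)$ and the compressions of all these elements by $f_n$ tend to zero in norm. For $\omega$-almost every $n$ it follows that
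\[
H_n:=\bigl[f_nE_{Q_n}\bigl(y_{j,n}(1-f_n)y_{l,n}\bigr)f_n\bigr]_{j,l}\geqslant c/2\quad\text{in }\mathbb M_m(f_nQ_nf_n).
\]

Fix such an $n$ and omit it from the notation. On the real Banach space of $m$-tuples $q$ of self-adjoint elements of $fQf$, with the maximum of the operator norms, define
\begin{gather*}
b(q)=\sum_l(1-f)y_l(H^{-1}q)_l,\qquad k(q)=\tfrac12\bigl(b(q)-b(q)^*\bigr),\\
\Lambda(q)=\bigl(fE_Q(e^{-k(q)}y_je^{k(q)})f\bigr)_{j}.
\end{gather*}
Since $k(q)f=b(q)/2$ and $E_Q(fy_jb(q))=q_j$, the derivative $D\Lambda(0)$ is the identity. The second derivative is bounded on the unit ball independently of $n$, and $\|\Lambda(0)\|\to_\omega0$. For $\omega$-almost every $n$, Lemma~\ref{lem:ift} gives a zero $q$ of $\Lambda$, and $\|k(q)\|\to_\omega0$. Put $A_n=e^{-k(q)}\theta_n(F)e^{k(q)}$ for these $n$, and $A_n=\CC$ for the others.
\end{proof}

\section{Finite-order lifting for amenable subalgebras}\label{sec:order}

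We first treat finite-dimensional algebras. For two algebras the next lemma is due to Davis \cite{Da26}, and for two algebras and $\ell=2$ it is \cite[Proposition~3.4]{MWY26}. The proof follows their method: a free conjugation makes the Gram matrix of cyclic gradients, used in \cite{HI24,PS26}, nondegenerate. Call a family of embeddings \emph{admissible} if its ranges are free up to length $\ell$.

\begin{lemma}\label{lem:fd}
Let $F_1,\dots,F_r\subseteq\bM$ be finite-dimensional and free up to length $\ell$. There are admissible families $(\theta_{i,n}\colon F_i\to M_n)_i$ such that $x=(\theta_{i,n}(x))_\omega$ for $x\in F_i$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the unital algebraic free product of the $F_i$. It is the direct sum of $\CC$ and the spaces $\mathring F_{i_1}\otimes\dots\otimes\mathring F_{i_p}$ of reduced words, where $i_j\neq i_{j+1}$. A family of embeddings $\theta=(\theta_i)$ defines a $^*$-homomorphism on $\mathcal A$, also denoted by $\theta$.

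Let $W$ be the span of the reduced words with $2\leqslant p\leqslant\ell$ and $i_1\ne i_p$. Let $V$ be the real space of self-adjoint elements of $W$ that are fixed by cyclic rotation of words. Then $\theta$ is admissible if and only if $\tau\circ\theta$ vanishes on $V$. Indeed, averaging over rotations and taking real and imaginary parts passes from $V$ to $W$. A reduced word with $p\geqslant3$ and $i_1=i_p$ has the same trace as a linear combination of shorter nonempty reduced words, so induction on $p$ handles the rest.

Define linear maps $D_i\colon W\to\mathcal A$ by
\[
D_i(x_1\cdots x_p)=\ii\sum_{j:\,i_j=i}[x_j,\ x_{j+1}\cdots x_px_1\cdots x_{j-1}].
\]
They preserve adjoints. If each $\theta_i$ is conjugated by $\exp(\ii sh_i)$, the derivative of $\tau(\theta(P))$ at $s=0$ is $\sum_i\tau(h_i\theta(D_iP))$. For $P\in V$, the component of $D_iP$ on words of length $p$ beginning in $\mathring F_i$ is $\ii p$ times the corresponding component of $P$. Hence $P\mapsto(D_iP)_i$ is injective on $V$.

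By Theorem~\ref{thm:popa}(a), choose trace-zero symmetries $v_1,\dots,v_r\in\bM$ such that the algebras $\bigvee_iF_i$, $W^*(v_1),\dots,W^*(v_r)$ are free. For $0<t<\pi/2$, put $\theta_i^t=\Ad\exp(\ii tv_i)|_{F_i}$.

\emph{The family $\theta^t$ is admissible.} By freeness, $\tau(\theta^t(x_1\cdots x_p))$ is a universal polynomial in traces of products of at most $p$ of the $x_j$. For $p\leqslant\ell$, these traces are the same as if the $F_i$ were free, and in that case their conjugates would be free.

\emph{The homomorphism $\theta^t$ is injective on $\mathcal A$.} Expand the image of a reduced word of length $p$. The only term containing $2p$ symmetries is
\[
\sin^{2p}t\;(v_{i_1}x_1v_{i_1})\cdots(v_{i_p}x_pv_{i_p}).
\]
These terms are reduced words in the free product, so they define an injective map on the length-$p$ part of $\mathcal A$. They are orthogonal to all terms with fewer symmetries. Hence the top-length component of any element of the kernel is zero.

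Lift $\theta^t$ to families of embeddings $\vartheta_n$. For $P\in V$, let $\vartheta_n^P$ be obtained by conjugating $\vartheta_{i,n}$ by $\exp(\ii\vartheta_n(D_iP))$. Define
\[
\Lambda_n\colon V\to V^*,\qquad \Lambda_n(P)(P')=\tau(\vartheta_n^P(P')).
\]
Then $\Lambda_n(0)\to_\omega0$, and the second derivatives are uniformly bounded on the unit ball. Moreover, $D\Lambda_n(0)$ converges along $\omega$ to the form $\sum_i\tau(\theta^t(D_iP)\theta^t(D_iP'))$, which is positive definite by the two injectivity statements. By Lemma~\ref{lem:ift}, for $\omega$-almost every $n$ there is a zero $P_n$ of $\Lambda_n$, and $P_n\to_\omega0$. The families $\vartheta_n^{P_n}$ are admissible and lift $\theta^t$.

The ultrapower of any type $\II$ factor contains free copies of the $F_i$. Applying the above to these copies shows that admissible families exist in every such factor, in particular in every $M_n$. Now let $t\to0$ and use Lemma~\ref{lem:diag}.
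\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Choose increasing sequences $(F_i^k)_k$ of finite-dimensional subalgebras generating $A_i$, with $F_i^k=\CC$ for $i>k$. Let $M$ be a type $\II$ factor. We claim that every admissible family $(F_i^k\to M)_i$ extends to an admissible family $(F_i^{k+1}\to M^\omega)_i$.

It suffices to enlarge one algebra at a time. Suppose that $F_1,\dots,F_r\subseteq M^\omega$ are finite-dimensional and free up to length $\ell$, and that $F_1\subseteq F_1'$. By (P1) we may assume that $F_1'\subseteq M^\omega$. Take $u$ from Theorem~\ref{thm:popa}(b), with $F=F_1$ and $N=W^*(F_1',F_2,\dots,F_r)$. Consider a reduced word of length at most $\ell$ in $uF_1'u^*,F_2,\dots,F_r$. By linearity, we may assume that each letter from the first algebra lies in $\mathring F_1$ or in $u(F_1'\ominus F_1)u^*$.

If no letter of the second kind occurs, the trace is zero by assumption. Otherwise the word equals $y_0uz_1u^*y_1\cdots uz_pu^*y_p$ with $z_j\in F_1'\ominus F_1$. Only $y_0$ and $y_p$ can be empty. Each nonempty $y_j$ is a reduced word in $F_1,\dots,F_r$ of length less than $\ell$, and at one of its ends the letter comes from some $F_i$ with $i\ne1$. Multiplying $y_j$ at the other end by an element of $F_1$ gives a linear combination of nonempty reduced words of length at most $\ell$. So $E_{F_1}(y_j)=0$, and the trace vanishes by the choice of $u$. This proves the claim.

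By the claim and Lemma~\ref{lem:fd}, an admissible family $(F_i^k\to M)_i$ can be approximated arbitrarily well by restrictions of admissible families $(F_i^{k+1}\to M)_i$. Repeating this with summable errors, we can approximate it by restrictions of admissible families $(A_i\to M)_i$.

For fixed $k$, apply Lemma~\ref{lem:fd} to $(F_i^k)_i$ in $\bM$, and then the preceding paragraph in each $M_n$ with error $1/n$. This gives admissible families $(A_i\to M_n)_i$ that lift the inclusions of all the $F_i^k$. Lemma~\ref{lem:diag} completes the proof.
\end{proof}

\section{Counterexamples to the bicommutant criterion}\label{sec:counter}

Our examples rest on a dimension count. The averaging in its proof is in the spirit of Christensen \cite{Ch79}.

\begin{lemma}\label{lem:dim}
Let $C,D\subseteq M$ be subalgebras, each isomorphic to a full matrix algebra or to some $\CC^d$ with the uniform trace. Let $P\perp Q$ be subalgebras of $M$, and let $0<\eps<1/2$. Suppose that $\|u-E_P(u)\|_2\leqslant\eps$ for all unitaries $u\in C$, and that $\|u-E_Q(u)\|_2\leqslant\eps$ for all unitaries $u\in D$. Then
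\[
\dim\spn(CD)\geqslant(1-2\eps)^2\dim C\,\dim D .
\]
\end{lemma}

\begin{proof}
Let $x=\int uE_P(u^*)\,du$, where $du$ is the Haar measure on the unitary group of $C$. Then $\|x\|\leqslant1$ and $\|x-1\|_2\leqslant\eps$. Invariance of the measure gives $cx=\int uE_P(u^*c)\,du$ for $c\in C$. For $c_j\in C$ and $m_j\in M$, convexity and the Schwarz inequality yield
\[
\Bigl|\sum_jc_jxm_j\Bigr|^2\leqslant\int\Bigl|\sum_jE_P(u^*c_j)m_j\Bigr|^2du\leqslant\sum_{i,j}m_i^*E_P(c_i^*c_j)m_j .
\]
Thus $\Ad x^*\leqslant E_P$ on $C$. Similarly, there is a contraction $y$ with $\|y-1\|_2\leqslant\eps$ and $\Ad y\leqslant E_Q$ on $D$.

Let $\Sigma=C\otimes D^{\mathrm{op}}$ act on $L^2(M)$ by $(c\otimes d)\xi=c\xi d$. For completely positive maps $\alpha\colon C\to M$ and $\beta\colon D\to M$, the functional $c\otimes d\mapsto\tau(\alpha(c)\beta(d))$ is positive on $\Sigma$. Since $P\perp Q$, the pair $(E_P,E_Q)$ gives $\tau\otimes\tau$. The pair $(\Ad x^*,\Ad y)$ gives the vector functional of $xy$, which is therefore dominated by $\tau\otimes\tau$.

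Let $z\in\Sigma$ be the support of the vector state of $1$. Then $z1=1$, so
\[
(\tau\otimes\tau)(z)\geqslant\|z(xy)\|_2^2\geqslant(1-2\eps)^2 .
\]
Finally, $\dim\spn(CD)=\dim(\Sigma z)=(\tau\otimes\tau)(z)\dim\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In both examples we construct $C_n,D_n\subseteq M_n$ of the types in Lemma~\ref{lem:dim} such that
\begin{equation}\label{eq:exp}
\|E_{C_n}E_{D_n}-\tau\|_{L^2\to L^2}\to0,\qquad
\frac{\dim\spn(C_nD_n)}{\dim C_n\dim D_n}\to0 .
\end{equation}
We take $A\subseteq\prod_\omega C_n$ and $B\subseteq\prod_\omega D_n$, so that $A^{cc}\perp B^{cc}$ by (P2). We then check that every lift $(P_n)$ of $A$ satisfies
\begin{equation}\label{eq:unif}
\sup\{\|u-E_{P_n}(u)\|_2: u\in C_n\text{ unitary}\}\to_\omega0,
\end{equation}
and likewise for $B$ and $D_n$. By Lemma~\ref{lem:dim}, this rules out orthogonal lifts.

\emph{Abelian algebras.} Let $q$ be the $n$th prime and put $d=q^2+q+1$. Embed in $M_n$ the algebra of functions on the $d(q+1)$ incident point--line pairs of the projective plane over the field with $q$ elements, with the uniform measure. Let $C_n$ consist of the functions of the point, and $D_n$ of the functions of the line.

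The incidence matrix $I$ satisfies $II^{\mathsf T}=q1+J$, where $J$ is the all-ones matrix. So the two quantities in \eqref{eq:exp} equal $\sqrt q/(q+1)$ and $(q+1)/d$. Put $A=\prod_\omega C_n$ and $B=\prod_\omega D_n$. Then \eqref{eq:unif} holds, because every sequence of unitaries $u_n\in C_n$ represents an element of $A$. The same applies to $B$.

\emph{Separable algebras.} We use the standard construction of quantum expanders from property (T). Let $G=\mathrm{SL}_3(\mathbb Z)$, and let $S\ni1$ be a finite symmetric generating set. By property (T) \cite{BHV08}, there is $\kappa<1$ such that, in every unitary representation of $G$, the average over $S$ has norm at most $\kappa$ on the complement of the invariant vectors.

Choose irreducible unitary representations $\rho_n\colon G\to\mathbb M_{d_n}(\CC)$ with $d_n\geqslant|S|^n$, for instance through the quotients $\mathrm{SL}_3(\mathbb Z/p\mathbb Z)$. Embed $\mathbb M_{d_n}(\CC)\otimes\ell^\infty(S^n)$, with the uniform measure on $S^n$, in $M_n$. Put
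\[
C_n=\mathbb M_{d_n}(\CC)\otimes1,\qquad
w_n=\bigoplus_{(s_1,\dots,s_n)\in S^n}\rho_n(s_1\cdots s_n),\qquad D_n=w_nC_nw_n^* .
\]
On $C_n$, the map $E_{C_n}\circ\Ad w_n$ is the $n$th power of the average of $\Ad\rho_n$ over $S$. So the first quantity in \eqref{eq:exp} is at most $\kappa^n$. The second is at most $d_n^2|S|^n/d_n^4\leqslant1/d_n$.

Let $A$ be generated by the unitaries $(\rho_n(g))_\omega$ for $g\in G$, and let $B=wAw^*$ with $w=(w_n)_\omega$. Suppose that $(P_n)$ is a lift of $A$. For every unitary $u\in M_n$, we have
\[
\|ue_{P_n}u^*-e_{P_n}\|_{2,\mathrm{Tr}}^2=2\|u-E_{P_n}(u)\|_2^2
\]
in $L^2(\langle M_n,e_{P_n}\rangle)$. This tends to zero along $\omega$ for $u=\rho_n(s)$ with $s\in S$. By property (T), the distance from $e_{P_n}$ to the $G$-invariant vectors tends to zero along $\omega$. These vectors are $C_n$-central, since $\rho_n(G)$ spans $C_n$. The same identity now gives \eqref{eq:unif}. The argument for $B$ is identical.
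\end{proof}

\medskip
\noindent\textbf{AI Statement}: This manuscript was written by an AI model and has not been refereed.

\end{document}
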